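# The rigged configuration bijection, one box at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scrimshaw showed that, in dual untwisted affine types, a recursively defined map $\Phi$ is a bijection from rigged configurations to the highest weight elements of $\bigotimes_{i=1}^N B^{r_i,1}$, and that it matches cocharge with energy. We give a simpler proof. Once a path is padded with maximal elements, combinatorial $R$-matrices split off one simple root at a time, so $\Phi$ is generated by the $\mathfrak{sl}_2$ rule of Kerov, Kirillov, and Reshetikhin. The argument treats all nodes $r$ at once and also shows that $\Phi$ is invariant under the combinatorial $R$-matrix.

## 1. Introduction

Rigged configurations first appeared in work on the Bethe Ansatz by Kerov, Kirillov, and Reshetikhin [KKR86], who matched them with tableaux. The $X=M$ conjecture [HKOTY99, HKOTT02] predicts that in every affine type their generating function by cocharge equals the generating function by energy of the highest weight elements in a tensor product of Kirillov–Reshetikhin (KR) crystals. Bijective proofs were found type by type; see [KSS02, OSS03a, OS12, OSS18]. For single columns, Scrimshaw gave a uniform algorithm made of three maps $\delta_r$, $\delta_\theta$, and $\operatorname{lb}$, recalled in Section 2.6. His main result is the following.

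**Theorem 1.1** ([Scr17, Thm. 7.18]). *Let $\mathfrak g$ be of simply-laced affine type or of type $A_{2n-1}^{(2)}$, $D_{n+1}^{(2)}$, $E_6^{(2)}$, or $D_4^{(3)}$, and let $B=\bigotimes_{i=1}^N B^{r_i,1}$. The map $\Phi$ defined by $\delta_r$, $\delta_\theta$, and $\operatorname{lb}$ is a weight preserving bijection from the highest weight rigged configurations for $B$ to the classically highest weight elements of $B$. Moreover, $D\circ\Phi\circ\eta=\operatorname{cc}$.*

The proof in [Scr17] verifies five conditions for each of $\delta_r$ and $\delta_\theta$, using the minuscule and adjoint crystal graphs and their local energies. It reaches the other nodes through Demazure crystals and a finite computation.

We remove one box at a time rather than one tensor factor. Let $u_a$ be the maximal element of $B^{a,1}$, and let $v_a=f_au_a$. Up to padding by the $u_b$, every path is built by repeatedly attaching some $v_a$ on the left (Proposition 4.3). On rigged configurations, attaching $v_a$ should add a box to a longest singular row of $\nu^{(a)}$. This rule is consistent because it commutes with the crystal operators, which is a statement about a single partition (Lemma 3.3). The only nonzero local energy we need is $H(v_a\otimes u_a)$. At the end we observe that $\delta_r$, $\delta_\theta$, and $\operatorname{lb}$ are sequences of these one-box steps.

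Several ingredients come from earlier work.

- The operators $E_a$ and $E_a^*$ below extend those of Schilling [S06] and Salisbury–Scrimshaw [SS18]. For minuscule nodes, the dual of $\delta_r$ is expressed through crystal operators in [Scr17, §7.6].
- Our main induction is patterned on the Kashiwara–Saito characterization of $B(\infty)$ [KS97]. Lemma 3.3 is a one-box analog of [KSS02, Lemma 3.13] and is close to lemmas in [SS18].
- In type $A$, combinatorial $R$-matrices were used to separate colors in [T05] and to describe $\Phi$ in [KOSTY06].
- Our function $\tau$ is modeled on [KSY07], and the concatenation rule in Lemma 5.6 is known for $\mathfrak{sl}_2$ [KTT06].

### Summary of new results

The main contribution is the proof. It assumes no case of $X=M$, no crystal structure on rigged configurations, and no decomposition of $B^{r,1}$. The bijection and the statistics rest only on the general facts quoted in Sections 2.2, 2.3, and 2.5.

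We also obtain that $\Phi$ intertwines the combinatorial $R$-matrix with the identity. For exceptional types this was a finite computation in [Scr17, Prop. 7.17], which omitted $r=4,5$ in type $E_8^{(1)}$. Sections 3–5 apply unchanged to types $B_n^{(1)}$, $C_n^{(1)}$, $F_4^{(1)}$, and $G_2^{(1)}$, so we include them.

### Organization

Section 2 contains the background. Sections 3 and 4 describe the one-box maps on rigged configurations and on paths. Section 5 constructs the bijection and compares the statistics. Section 6 identifies it with the map of [Scr17]. Section 7 records what is not covered.

## 2. Background

### 2.1. Crystals

Let $\mathfrak g$ be of affine type other than $A_{2n}^{(2)}$ and $A_{2n}^{(2)\dagger}$, with index set $I=I_0\sqcup\{0\}$, Cartan matrix $A_{ab}=\langle\alpha_a^\vee,\alpha_b\rangle$, and null root $\delta=\alpha_0+\theta$. We call the elements of $I_0$ *colors*. The real roots congruent to $\alpha_a$ modulo $\delta$ form the set $\alpha_a+t_a^\vee\mathbb Z\delta$ [Kac90, Prop. 6.3]. Here $t_a^\vee$ is the order of the twist if $\alpha_a$ is long, and $1$ otherwise.

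Let $P$, $P^+$, $Q$, $Q^+$, $W$, and $\varpi_a$ denote the weight lattice, dominant weights, root lattice, positive root cone, Weyl group, and fundamental weights of the classical subalgebra. Write $\lambda_a=\langle\alpha_a^\vee,\lambda\rangle$, and write $\mu\le\lambda$ if $\lambda-\mu\in P^+$. Since the invariant form is positive definite,

$$\beta\in Q^+\text{ and }\beta_a\le0\text{ for all }a\in I_0\quad\Longrightarrow\quad\beta=0.\tag{2.1}$$

As in [Scr17], $e_i$ acts on the left factor of $z\otimes y$ exactly when $\varepsilon_i(z)>\varphi_i(y)$, and

$$\varepsilon_i(z\otimes y)=\varepsilon_i(z)+\varepsilon_i(y)-\min\bigl(\varepsilon_i(z),\varphi_i(y)\bigr).\tag{2.2}$$

"Highest weight" always means classically highest weight. Put $e_i^{\max}z=e_i^{\varepsilon_i(z)}z$.

### 2.2. Kirillov–Reshetikhin crystals

Let $B=\bigotimes_iB^{r_i,1}$ and $\lambda=\sum_i\varpi_{r_i}$. The crystal $B$ is simple, and the following facts hold; see [K02] and [AK97, §1.4].

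- **(K1)** $B$ is finite. Its weights lie in $\lambda+Q$ and in the convex hull of $W\lambda$. Exactly one element $u_\lambda$ has weight $\lambda$.
- **(K2)** Every element is sent to $u_\lambda$ by some sequence of operators $e_i^{\max}$ with $i\in I$.
- **(K3)** Any two orderings of the factors give uniquely isomorphic crystals. The isomorphism is the *combinatorial $R$-matrix*.

We identify all orderings, call the result $B_\lambda$, and write tensor products by juxtaposition. Thus $\bigsqcup_\lambda B_\lambda$ is a monoid with *unique factorization*: the multiplication $B_\lambda\times B_\mu\to B_{\lambda+\mu}$ is bijective.

The *depth* of $z\in B_\lambda$ is $\operatorname{dp}z=\lambda-\operatorname{wt}z\in Q^+$. It is additive, and it vanishes only on the $u_\lambda$. An element of $B_\lambda$ with weight in $W\lambda$ is *extremal*. By (K1), it lies at an end of its $i$-string for every $i\in I$.

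Put $u_a=u_{\varpi_a}$ and $v_a=f_au_a$. These are the only elements of $B^{a,1}$ whose depth is a multiple of a simple root, because depth $j\alpha_b$ forces $2j-\delta_{ab}\le\varepsilon_b\le j$. Applying $f_a$ to $u_bu_a=u_au_b$ gives

$$u_bv_a=v_au_b\qquad(b\ne a).\tag{2.3}$$

### 2.3. Virtual crystals

The types in Theorem 1.1 are called *dual untwisted*, and for them we put $\gamma_a=1$. In the other types, let $\gamma_a\in\{1,2,3\}$ be the squared length of $\alpha_a$ divided by that of a short root.

If $\mathfrak g$ is not simply-laced, there is a folding $\phi$ of a simply-laced diagram onto that of $\mathfrak g$. The nodes in a fiber are pairwise nonadjacent, and $\sum_{b'\in\phi^{-1}(b)}\widehat A_{a'b'}=\gamma_aA_{ab}/\gamma_b$ for $a'\in\phi^{-1}(a)$. Define $\widehat\lambda$ by $\widehat\lambda_{a'}=\gamma_a\lambda_a$. There are injective *virtualization maps* $B_\lambda\to\widehat B_{\widehat\lambda}$ that respect products, send $u_\lambda$ to $u_{\widehat\lambda}$, and turn $f_a$ into $\prod_{a'\in\phi^{-1}(a)}f_{a'}^{\gamma_a}$. See [PS15, §4], and [OSS03b, Prop. 6.4] for products. In particular, $v_a\mapsto\prod_{a'}v_{a'}^{\gamma_a}$.

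### 2.4. Rigged configurations

A *rigged configuration* $R$ is a finite multiset of *rows* $(a,i,x)$, each with a color $a$, a length $i\ge1$, and a *rigging* $x\in\mathbb Z$. We impose no inequalities. The rows of color $a$ form the partition $\nu^{(a)}$, and $n_a(R)$ is their number. Put $\operatorname{dp}R=\sum_a|\nu^{(a)}|\alpha_a$.

The *vacancy numbers* with respect to $\lambda\in P$ are defined for $i\ge0$ by

$$p_i^{(a)}=\lambda_a-q_i^{(a)},\qquad q_i^{(a)}=\sum_{(b,j,x)\in R}C_{ab}(i,j),\qquad C_{ab}(i,j)=\frac{A_{ab}}{\gamma_b}\min(\gamma_ai,\gamma_bj).$$

Note that $p_0^{(a)}=\lambda_a$, that $p_\infty^{(a)}=(\lambda-\operatorname{dp}R)_a$, and that $t_a^\vee C_{ab}(i,j)=t_b^\vee C_{ba}(j,i)$.

The *corigging* of $(a,i,x)$ is $p_i^{(a)}-x$, and the row is *singular* if this is $0$. For $\lambda\in P^+$, let $\operatorname{RC}(\lambda)$ be the set of $R$ whose riggings and coriggings are all nonnegative. These are the highest weight rigged configurations for $B_\lambda$, and the weight of $R$ is $\lambda-\operatorname{dp}R$. The involution $\eta$ exchanges riggings and coriggings.

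### 2.5. Statistics

The *cocharge* is

$$\operatorname{cc}(R)=\sum_{(a,i,x)\in R}t_a^\vee\Bigl(\tfrac12q_i^{(a)}+x\Bigr).$$

Let $\operatorname{cc}^*_\lambda=\operatorname{cc}\circ\,\eta$ be the same sum with coriggings in place of riggings. Then

$$\operatorname{cc}(R)+\operatorname{cc}^*_\lambda(R)=\sum_at_a^\vee\lambda_an_a(R).\tag{2.4}$$

The *local energy* $H$ on $B^{a,1}\otimes B^{b,1}$ vanishes at $u_a\otimes u_b$ and is constant on classical components. It increases by $1$ when $e_0$ acts on the left factor in both orderings, decreases by $1$ when $e_0$ acts on the right factor in both, and is otherwise unchanged. (This is the sign used in the computations of [Scr17], such as Thm. 7.5 there.)

For $c\in B^{a,1}$, let $h(c,z)$ be the sum of the local energies met when combinatorial $R$-matrices carry $c$ to the right through the factors of $z$. Define $D_0$ to be $0$ on the empty product and to satisfy $D_0(cz)=D_0(z)+h(c,z)$. The function $D_0$, and hence $h$, is independent of the order of the factors [OSS03b, §2].

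If $z\in B_\lambda$ and $\lambda_a>0$, let $z_{[a]}$ be the right factor of $z$ in $B^{a,1}$. The *energy* is

$$D(z)=D_0(z)+\sum_a\lambda_aD_a(z_{[a]}),\qquad D_a(c)=H(c\otimes b^\sharp)-H(u_a\otimes b^\sharp).\tag{2.5}$$

Here $b^\sharp\in B^{a,1}$ is a fixed element whose definition we will not need.

### 2.6. The recursive algorithm

This subsection is used only in Section 6. Let $\mathfrak g$ be dual untwisted, let $\kappa$ be a minuscule weight $\varpi_r$ or the highest short root $\theta$, and let $R\in\operatorname{RC}(\kappa+\lambda)$. The algorithm selects rows of $R$ while updating a pair $(\beta,\ell)$, which starts at $(\kappa,1)$.

An *ordinary move* considers the unselected singular rows of length at least $\ell$ whose color $a$ has $\beta_a>0$. It selects a shortest one, say of color $a$ and length $i$, and passes to $(\beta-\alpha_a,i)$. If there is none, the algorithm returns the element of $B_\kappa$ of weight $\beta$. The map $\delta_r$ makes only ordinary moves.

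The crystal $B_\theta$ has one element for each short root, an element $y_a$ of weight $0$ with $\varepsilon_b(y_a)=\delta_{ab}$ for each short $\alpha_a$, and a highest weight element $\emptyset$ of weight $0$ [BFKL06]. (In simply-laced types all roots count as short.) The map $\delta_\theta$ makes ordinary moves except when $\beta$ is a simple root $\alpha_a$. There, the *candidates* are the shortest unselected rows of color $a$ with length at least $\ell$ and corigging at most $1$. Let $i$ be their length.

- **(T)** If there is no candidate, return the element of weight $\alpha_a$.
- **(E)** If a candidate is singular and $i=1$, select it and return $\emptyset$.
- **(S)** If a candidate is singular and $i\ge2$, select it twice and continue from $(-\alpha_a,i)$. The rows of length $i$ selected before reaching $\alpha_a$ may now be selected once more, and they take precedence within their color.
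- **(Q)** Otherwise select a candidate. If no longer row of color $a$ is singular, return $y_a$. If one is, select a shortest such row, say of length $i'$, and continue from $(-\alpha_a,i')$.

Each selection removes a box. The shortened rows are made singular with respect to $\lambda$, except that the second row in (Q) gets corigging $1$. All other riggings are kept. Where the wording of [Scr17, §4] leaves a choice, we have followed Examples 4.4–4.6 there.

For the remaining nodes, one fixes an *lb-diagram*. It leads each $r$ along arrows $r\to r'$ to a minuscule or adjoint node $\sigma$, and every arrow satisfies $\varpi_\sigma+\varpi_{r'}-\varpi_r\in Q^+$. The map $\operatorname{lb}$ adds a singular row of color $a$ and length $1$ for each occurrence of $\alpha_a$ in this difference. On crystals, $\operatorname{lb}$ is a classical embedding $B^{r,1}\to B^{\sigma,1}\otimes B^{r',1}$, required to be compatible with $\Phi$ on a single factor. Its iterates write the elements of $B^{r,1}$ as *KR tableaux*. The map of Theorem 1.1 repeatedly applies $\operatorname{lb}$ or $\delta$ to the leftmost factor and records the return values.

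## 3. Adding a box to a rigged configuration

Fix a color $a$, write $p_i=p_i^{(a)}$, and let $m_i$ be the number of rows of color $a$ and length $i$. For $b\ne a$, the function $i\mapsto C_{ab}(i,j)$ is convex and eventually constant. Hence

$$p_{i-1}-2p_i+p_{i+1}\le2m_i\qquad(i\ge1).\tag{3.1}$$

Call $i$ *tight* if equality holds.

**Lemma 3.1.** *Suppose that $\lambda_a\ge m$ and that the rows of color $a$ have riggings at least $m$ and nonnegative coriggings. Then $p_i\ge m$ for all $i$. If $\lambda_a>m$, then the least $i$ with $p_i=m$, if there is one, is the length of a singular row of color $a$ with rigging $m$.*

*Proof.* The bound holds at $0$ and at the row lengths. By (3.1), $p$ is concave between consecutive such points. After the last one, it is concave and eventually constant, hence nondecreasing. If $p_{i-1}>p_i=m$, then (3.1) forces $m_i>0$. ∎

Suppose that $R$ has a row of color $a$.

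- $E_a$ takes a shortest row among those of color $a$ with smallest rigging, removes a box from it, and raises its rigging by $1$. All other rows keep their coriggings.
- $E_a^*$ is defined in the same way, with riggings and coriggings interchanged.

Empty rows are discarded. Neither operator depends on $\lambda$. Put

$$k_a(R)=\max\{x+q_i^{(a)}\mid(a,i,x)\in R\},$$

with $\max\varnothing=-\infty$. The smallest corigging of color $a$ is then $\lambda_a-k_a(R)$.

**Lemma 3.2.** *For $k\in\mathbb Z$, the operator $E_a^*$ is a bijection $\{k_a=k\}\to\{k_a<k\}$. Its inverse $V_{a,k}$ adds a box to a longest row of color $a$ that is singular for $\lambda_a=k-1$, or to an empty row if there is none, and makes that row singular for $\lambda_a=k$. If $R=V_{a,k}R'$ and $\lambda_a=k-1$, then*

$$\operatorname{cc}^*_{\lambda+\varpi_a}(R)=\operatorname{cc}^*_\lambda(R')+t_a^\vee n_a(R).\tag{3.2}$$

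*Proof.* Lengthen a row from $i-1$ to $i$, and raise $\lambda_a$ by $1$. The corigging of any other row of color $a$ rises by $1$ if that row is shorter than $i$, and drops by $1$ otherwise. So the following two conditions on the other rows of color $a$ are equivalent: beforehand, their coriggings are nonnegative and none of length at least $i$ is singular; afterwards, their coriggings are nonnegative and none of length less than $i$ is singular. This gives the bijection.

Let $p$ be the vacancy numbers of $R'$. The part of $\operatorname{cc}$ not involving riggings grows by $t_a^\vee(p_{i-1}-p_i+1)$, and the new rigging is $p_i-1$. If $i>1$, this replaces the rigging $p_{i-1}$, so $\operatorname{cc}$ is unchanged. If $i=1$, then $\operatorname{cc}$ grows by $t_a^\vee p_0=t_a^\vee\lambda_a$. In both cases (2.4) gives (3.2). ∎

**Lemma 3.3.** *Suppose that the smallest rigging of color $a$ in $R$ is $-1$ and that $k=k_b(R)$ is finite. If $b=a$, suppose also that $k\ge1$. Take $\lambda_b=k$ and put $R'=E_b^*R$. Then one of the following holds.*

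1. *The smallest rigging of color $a$ in $R'$ is $-1$, and $E_aR=V_{b,k}E_aR'$.*
2. *We have $b=a$, $p^{(a)}_\infty(R)=-1$, and $E_aR=R'$, and $R'$ has no negative rigging of color $a$.*

*Proof.* Let $E_a$ and $E_b^*$ act on the rows $\omega$ and $\omega^*$ of $R$. Suppose that these rows are distinct and that each operator can still choose its row after the other has acted. Then the two composites give $\omega$ the same rigging and $\omega^*$ the same corigging, and they change the remaining riggings equally. So (1) holds. This settles $b\ne a$.

Now let $b=a$. Until the end of the proof, "row" means a row of color $a$ unless stated otherwise. When $E_a$ acts on a row of length $i$, it adds $C_{ca}(j,i)-C_{ca}(j,i-1)$ to the rigging of every other row of any color $c$ and length $j$. For $c\ne a$, this amount is the same for $i$ and $i+1$ whenever $i$ is tight, and it is zero for large $i$.

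Let $s\le t$ be the lengths of $\omega$ and $\omega^*$ in increasing order. Lemma 3.1 gives $p_i\ge-1$ for all $i$, and $p_i\ge0$ for $i<t$. Moreover, $p_j\ge1$ if $j=0$ or if $j<s$ is a row length, because such a row is nonsingular and has nonnegative rigging. Note that $E_a^*$ gives a row shortened to length $i$ the rigging $p_i-1$, while $E_a$ gives it the corigging $p_i$.

*Case 1: $p_{s-1}=0$.* Then $s\ge2$ and $m_{s-1}=0$. Concavity from the last $j$ above gives $-1\le p_s-p_{s-1}\le p_{s-1}-p_{s-2}\le-1$. So $p_{s-2}=1$ and $p_s=-1$, the length $s-1$ is tight, and we may take $\omega=\omega^*$. Both composites shorten this row twice and leave it with rigging $0$. In one of them $E_a$ acts at length $s$, and in the other at length $s-1$, which has the same effect on all other rows. So (1) holds.

*Case 2: $p_{s-1}\ge1$, and we can choose $\omega\ne\omega^*$.* After $E_a^*$, the row $\omega^*$ has rigging at least $-1$, and at least $0$ if it is now shorter than $\omega$. After $E_a$, the row $\omega$ has corigging at least $0$, and at least $1$ if it is now shorter than $\omega^*$. So the first paragraph applies.

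*Case 3: $p_{s-1}\ge1$, and necessarily $\omega=\omega^*$.* Then $p_s=-1$ and $m_s=1$. By (3.1), $p_{s-1}=1$, $p_{s+1}=-1$, and $s$ is tight. Either operator therefore turns $\omega$ into $(a,s-1,0)$. Let $j>s$ be the next row length, or $\infty$ if there is none. By concavity, $p=-1$ on $[s,j]$, and every $i$ with $s\le i<j$ is tight.

If $j=\infty$, then $E_a$ changes no other rigging, and (2) holds. If $j<\infty$, then the rows of length $j$ are singular with rigging $-1$. In both composites, the second operator turns one of them into $(a,j-1,0)$. The effect of $E_a$ on the remaining rows is the same at lengths $s$ and $j$, so (1) holds. ∎

## 4. Adding a box to a path

For $\mu\le\lambda$ in $P$, let $B[\mu,\lambda]$ be a copy of $B_{\lambda-\mu}$. For $\mu'\le\mu\le\lambda\le\lambda'$, embed it in $B[\mu',\lambda']$ by *padding*:

$$z\mapsto u_{\lambda'-\lambda}\,z\,u_{\mu-\mu'}.$$

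A *path* is an element of the union of all the $B[\mu,\lambda]$. If a path $S$ has a representative in $B[\mu,\lambda]$, we say that $S$ *starts at* $\mu$ and *ends at* $\lambda$. Let $\mathbf 1$ be the path of depth $0$. We identify $B_\lambda$ with $B[0,\lambda]$.

By unique factorization, a path has a well-defined factor on every interval. In particular, if it starts at $\mu$ and ends at $\lambda\ge\mu$, then it lies in $B[\mu,\lambda]$. Put

$$k_a(S)=\inf\{\lambda_a\mid S\text{ ends at }\lambda\}.$$

**Lemma 4.1.** *A path $S$ ends at $\lambda$ if and only if $\lambda_a\ge k_a(S)$ for all $a$. In particular, $\mathbf 1$ is the only path with all $k_a=-\infty$.*

*Proof.* It suffices to show that the set of weights at which $S$ ends is closed under coordinatewise minimum. Suppose that $S$ ends at $\lambda+\kappa$ and at $\lambda+\kappa'$, where $\kappa,\kappa'\in P^+$ have disjoint supports. Its factor on $[\lambda,\lambda+\kappa+\kappa']$ is then $u_{\kappa'}z=u_\kappa z'$, with $z\in B_\kappa$ and $z'\in B_{\kappa'}$.

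Raise this element to highest weight. Each $e_a$ acts on $z$ and on $z'$. The final common depth $\beta$ satisfies $\beta_a\le\min(\kappa_a,\kappa'_a)=0$ for all $a$, so $\beta=0$ by (2.1). A last operator $e_a$ would require both $\kappa_a>0$ and $\kappa'_a>0$. Hence no operator was applied, and $S$ ends at $\lambda$. ∎

**Lemma 4.2.** *If $z\in B_\lambda$ and $zu_\kappa=u_\kappa z$, then $(\operatorname{dp}z\mid\kappa)=0$.*

*Proof.* Suppose that $zy=yz$ with $y$ extremal, and let $i\in I$. By (2.2),

$$\min(\varepsilon_i(z),\varphi_i(y))=\min(\varepsilon_i(y),\varphi_i(z)).$$

Both sides vanish, since $y$ is extremal. So $e_i^{\max}$ acts factor by factor on $zy$ and on $yz$, and it produces another such pair.

If $\varphi_i(y)>0$, then neither factor changes. If $\varepsilon_i(y)>0$, then both weights are reflected. Otherwise $y$ is fixed and its weight is orthogonal to $\alpha_i$. In every case, $(\operatorname{wt}z\mid\operatorname{wt}y)$ is preserved. By (K2), we can pass in this way from $(z,u_\kappa)$ to $(u_\lambda,u_\kappa)$. ∎

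If $k_a(S)<k$, then $S$ has a representative $z\in B[\mu,\lambda]$ with $\lambda_a=k-1$. Define

$$V_{a,k}S=v_az\in B[\mu,\lambda+\varpi_a].$$

By (2.3), this does not depend on the representative.

**Proposition 4.3.** *The map $V_{a,k}$ is a bijection from the paths with $k_a<k$ to the paths with $k_a=k$.*

*Proof.* Unique factorization shows that $V_{a,k}$ is injective and that $k_a(V_{a,k}S)=k$.

Let $k_a(S)=k$, and let $S$ end at $\lambda+\varpi_a$ with $\lambda_a=k-1$. Put $\kappa=\sum_{b\ne a}\varpi_b$. For $j\ge0$, let $c_j\in B^{a,1}$ be the factor of $S$ on $[\lambda+j\kappa,\lambda+j\kappa+\varpi_a]$. Since $B^{a,1}$ is finite, $c_i=c_j=:c$ for some $i<j$.

The factor of $S$ on $[\lambda+i\kappa,\lambda+j\kappa+\varpi_a]$ is $u_{(j-i)\kappa}c=cy$ for some $y$. Comparing depths gives $y=u_{(j-i)\kappa}$. By Lemma 4.2, $\operatorname{dp}c$ is a multiple of $\alpha_a$. Also $c\ne u_a$, because $k_a(S)=k$. Hence $c=v_a$. ∎

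If $S$ starts at $\lambda$ and $S'$ ends at $\lambda$, then their concatenation $SS'$ is a path. Directly from the definition,

$$V_{a,k}(SS')=(V_{a,k}S)S'\qquad(k>\lambda_a),\tag{4.1}$$

and either side is defined whenever the other is.

## 5. Results

Rigged configurations and paths are now both generated from one element by operators $V_{a,k}$. We show that these operators satisfy the same relations on both sides. Then we restrict to highest weight elements and compare the statistics.

### 5.1. The bijection

A weight $\kappa\in P$ *translates* a rigged configuration by adding $\kappa_a$ to its riggings of color $a$. It translates a path by shifting its interval by $\kappa$. On both sides, translation adds $\kappa_a$ to $k_a$ and conjugates $V_{a,k}$ to $V_{a,k+\kappa_a}$.

**Theorem 5.1.** *There is a unique map $\Phi$ from rigged configurations to paths that sends the empty configuration to $\mathbf 1$ and satisfies*

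**(a)** *$k_a\circ\Phi=k_a$ and $\Phi\circ V_{a,k}=V_{a,k}\circ\Phi$ for all $a$ and $k$.*

*This map is a bijection, and it has the following property.*

**(b)** *If all riggings of color $a$ in $R$ are at least $m$, then $\Phi(R)$ has a representative $z\in B[\mu,\lambda]$ with $\mu_a=m+1$. If $m$ is one of these riggings, then $\varepsilon_a(z)=1$ and $e_az$ represents $\Phi(E_aR)$. Otherwise $\varepsilon_a(z)=0$.*

*Proof.* Uniqueness follows from Lemma 3.2. We begin with three remarks.

First, (a) implies that $\Phi$ preserves depth and commutes with translations. So if the color $a$ is absent from $R$, then $\Phi(R)$ is invariant under translation by $\varpi_a$ and has no $\alpha_a$ in its depth. This gives $k_a(\Phi(R))=-\infty$ and (b) for that color.

Second, padding that keeps $\mu_a$ fixed commutes with $e_a$. So the conclusion of (b) holds for every representative with $\mu_a=m+1$ once it holds for one.

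Third, right multiplication by $u_a$ lowers a positive $\varepsilon_a$ by $1$. So it suffices to prove (b) when $m$ is the smallest rigging of color $a$.

We now construct $\Phi$ and prove (a) and (b) by induction on the number of boxes. For each color $b$ present in $R$, there is a candidate

$$\Phi_b(R)=V_{b,k}\Phi(R'),\qquad\text{where }k=k_b(R)\text{ and }R'=E_b^*R.$$

Call a color $a$ present in $R$ *good* if $k_a(R)\ge m+2$, where $m$ is its smallest rigging.

*Claim. If $a$ is present in $R$, and either $b\ne a$ or $a$ is good, then $\Phi_b(R)$ satisfies* (b) *for the color $a$.*

Translate so that $m=-1$. By induction, $\Phi(R')$ has a representative $z\in B[\mu,\lambda]$ with $\mu_a=0$ and $\lambda_b=k-1$. For $b=a$, this uses Lemma 3.3 and $k\ge1$. Then $v_bz$ represents $\Phi_b(R)$. If $b\ne a$, then $\varepsilon_a(v_b)=0$. If $b=a$, then $(\operatorname{wt}z)_a=p_\infty+1\ge0$, with $p$ as in Lemma 3.3.

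In case (1) of that lemma, $\varepsilon_a(z)=1$ by induction, and so $\varphi_a(z)\ge\varepsilon_a(v_b)$. Hence $\varepsilon_a(v_bz)=1$, and $e_a(v_bz)=v_b\,e_az$ represents $V_{b,k}\Phi(E_aR')=\Phi(E_aR)$. In case (2), $\varepsilon_a(z)=\varphi_a(z)=0$. Hence $\varepsilon_a(v_az)=1$, and $e_a(v_az)=u_az$ represents $\Phi(R')=\Phi(E_aR)$. This proves the claim.

Since $e_a$ is injective, two candidates agree if they satisfy (b) for the same color present in $R$. So all candidates agree if some color is good or if at least three colors are present. If only one color is present, it is good, because $q_i^{(a)}\ge2$ for $i\ge1$. It remains to treat two colors $a$ and $b$, neither of them good.

Suppose first that $\mathfrak g$ is simply-laced. Translate so that both smallest riggings are $0$. Then $k_a,k_b\le1$, and Lemma 3.1 with $\lambda=\varpi_a+\varpi_b$ gives

$$2|\nu^{(a)}|+A_{ab}|\nu^{(b)}|\le1,\qquad2|\nu^{(b)}|+A_{ab}|\nu^{(a)}|\le1.$$

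Thus $A_{ab}=-1$ and $R=\{(a,1,0),(b,1,0)\}$. Applying $f_bf_a$ to $u_au_b=u_bu_a$ gives $v_av_b=u_b(f_bv_a)$. So the two candidates, both starting at $0$, are

$$v_av_bu_b=u_b\cdot(f_bv_a)u_b\qquad\text{and}\qquad v_bv_au_a=u_a\cdot(f_av_b)u_a.$$

Write the highest weight element $(f_bv_a)u_b$ as $cd$, with $c\in B^{b,1}$ and $d\in B^{a,1}$. Then $d$ has dominant weight, and $\operatorname{dp}c+\operatorname{dp}d=\alpha_a+\alpha_b$. This forces $d=u_a$. Now $(\operatorname{wt}c)_a=-1$, so $e_ac$ exists and has depth $\alpha_b$. Hence $c=f_av_b$, and the candidates agree.

Suppose next that $\mathfrak g$ is not simply-laced, so that we may use the map $\widehat\Phi$ of the unfolded type. Form $\widehat R$ by replacing each row $(a,i,x)$ with the rows $(a',\gamma_ai,\gamma_ax)$ for $a'\in\phi^{-1}(a)$. This multiplies coriggings of color $a$ by $\gamma_a$. Virtualization turns $V_{a,k}$ into

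$$\prod_{a'\in\phi^{-1}(a)}V_{a',\gamma_ak}\cdots V_{a',\gamma_a(k-1)+1}.$$

For paths, this is Section 2.3. For rigged configurations, all $\gamma_a$ boxes of color $a'$ go to the same row, since longer rows start with corigging at least $\gamma_a$. Every candidate therefore virtualizes to $\widehat\Phi(\widehat R)$, so the candidates agree.

Define $\Phi(R)$ to be the common candidate. Then (a) holds by Proposition 4.3, and (b) holds by the claim. Finally, $\Phi$ is bijective by induction on depth, using (a), Lemmas 3.2 and 4.1, and Proposition 4.3. ∎

**Corollary 5.2.** *For $\lambda\in P^+$, the map $\Phi$ restricts to a weight preserving bijection from $\operatorname{RC}(\lambda)$ to the highest weight elements of $B_\lambda$.*

*Proof.* By (a) and Lemma 4.1, the coriggings of $R$ are nonnegative exactly when $\Phi(R)$ ends at $\lambda$. It remains to show that the riggings are nonnegative exactly when $\Phi(R)$ has a highest weight representative starting at $0$.

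Such a representative stays highest weight under padding. So (b) rules out a negative smallest rigging.

Conversely, suppose that the riggings are nonnegative. On a large interval, write $\Phi(R)=zy$ with $y\in B[\mu,0]$. Fix a color $a$. By (b) with $m=-1$, we have $y=y'u_a^{-\mu_a}$ and $\varepsilon_a(zy')=0$. Hence $\varepsilon_a(y')=0$. Since $y'$ has no factor $B^{a,1}$, this gives $(\operatorname{dp}y)_a=-(\operatorname{wt}y')_a\le0$. This holds for every $a$, so $\operatorname{dp}y=0$ by (2.1). Then $\varepsilon_a(z)=\varepsilon_a(zy')=0$ for every $a$. ∎

**Example 5.3.** In type $A_2^{(1)}$, write $1,2,3$ for the elements $u_1,v_1,f_2v_1$ of $B^{1,1}$. The configuration with $\nu^{(1)}=(1,1)$, $\nu^{(2)}=(1)$, and all riggings $0$ is obtained from the empty one by $V_{1,3}V_{2,1}V_{1,2}$. Its path is $v_1v_2v_1u_1=u_2(f_2v_1)v_1u_1$. Removing the padding $u_2$ leaves $3\otimes2\otimes1$.

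### 5.2. Cocharge and energy

**Lemma 5.4.** *We have $H(v_a\otimes u_a)=t_a^\vee$, while $H$ vanishes on $u_a\otimes u_a$, $u_a\otimes v_a$, and $v_a\otimes v_a$.*

*Proof.* The last three elements form an $a$-string. Apply a sequence from (K2) to $v_a\otimes u_a$, and keep track of an element $\xi$ of the affine root lattice. Initially $\xi=\alpha_a$. Each $e_i$ adds $\alpha_i$ to $\xi$ if it acts on the right factor, and subtracts $\alpha_i$ if it acts on the left. The combinatorial $R$-matrix is the identity here, so $H$ plus the coefficient of $\alpha_0$ in $\xi$ stays constant. It suffices to show that $\xi=t_a^\vee\delta$ at the end.

The following holds initially: for some $w$ in the affine Weyl group, the factors have weights $ws_a\varpi_a$ and $w\varpi_a$, and both $\xi=w\alpha_a$ and $\xi'=t_a^\vee\delta-\xi$ are positive real roots. Assume this, and apply $e_i^{\max}$. Congruences below are modulo $\delta$.

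- Suppose $\xi\not\equiv\pm\alpha_i$. The reflection $s_a$ changes the sign of no classical root except $\pm\alpha_a$, so the two weights do not pair with $\alpha_i^\vee$ with strictly opposite signs. Thus $e_i^{\max}$ does nothing or replaces $w$ by $s_iw$, and the condition persists.
- If $\xi\equiv\alpha_i$, then $e_i^{\max}$ does nothing.
- Suppose $\xi\equiv-\alpha_i$. Since $\xi'-t_a^\vee\delta<0$, the root $\xi'$ is the least positive real root in its class, so $\xi'=\alpha_i$. Here $e_i^{\max}$ acts once, on the right, and $\xi$ becomes $t_a^\vee\delta$.

The last case must eventually occur. From then on the two factors are equal and extremal, so $\xi$ no longer changes. ∎

For $z\in B_\lambda$, put

$$\tau(z)=D_0(z)+\sum_a\lambda_aH(z_{[a]}\otimes u_a).$$

Then $\tau(cz)-\tau(z)=h(c,zu_a)$ for $c\in B^{a,1}$. A factor $B^{a,1}$ that is carried past $d\in B^{a,1}$ emerges as $d$. This has three consequences.

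First, $h(c,zu_bu_a)=h(c,zu_au_b)=h(c,zu_a)$, so $\tau(zu_b)=\tau(z)$ by induction on the number of factors. For a path $S$ ending at $\lambda$, we may therefore define $\tau_\lambda(S)=\tau(z)$, where $z\in B[\mu,\lambda]$ is any representative.

Second, $h(u_a,u_bzu_a)=h(u_a,zu_a)$, so $\tau_\lambda(S)$ is an affine function of $\lambda$ on its domain.

Third,

$$\tau(cdz)-2\tau(dz)+\tau(z)=H(c\otimes d)\qquad(c,d\in B^{a,1}).\tag{5.1}$$

**Proposition 5.5.** *If $\Phi(R)$ ends at $\lambda$, then $\tau_\lambda(\Phi(R))=\operatorname{cc}^*_\lambda(R)$.*

*Proof.* We use induction on the number of boxes. Write $R=V_{a,k}R'$. Take $\lambda$ with $\lambda_a=k-1$ and all other coordinates large. Choose a representative $z=dz'$ of $\Phi(R')$ ending at $\lambda$, with $d\in B^{a,1}$.

By Proposition 4.3, $d=v_a$ if $k_a(R')=k-1$, and $d=u_a$ otherwise. The second case is exactly the one in which $V_{a,k}$ creates a row. So (5.1) and Lemma 5.4 give

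$$\tau(v_az)-\tau(u_az)=t_a^\vee\bigl(n_a(R)-n_a(R')\bigr).$$

By induction and (2.4), $\tau(z)=\operatorname{cc}^*_\lambda(R')$ and $\tau(u_az)-\tau(z)=t_a^\vee n_a(R')$. Using (5.1) once more, we get

$$\tau(u_av_az)-\tau(v_az)=\tau(v_az)-\tau(z)=t_a^\vee n_a(R).$$

By (3.2) and (2.4), the assertion holds for $R$ at $\lambda+\varpi_a$ and at $\lambda+2\varpi_a$, for all such $\lambda$. Both sides are affine functions, so it holds in general. ∎

**Lemma 5.6.** *We have $D(z)=\tau(z)$ for every highest weight element $z$.*

*Proof.* Each $z_{[a]}$ is highest weight. By (2.5), it suffices to show that $D_a(c)=H(c\otimes u_a)$ for highest weight $c\in B^{a,1}$.

Let $R$ have nonnegative riggings, and let $Y$ be a rigged configuration such that $\Phi(Y)$ ends at $0$. Form the union $R\cup Y$, in which the rows of $R$ keep their coriggings and the rows of $Y$ keep their riggings. We claim that

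$$\Phi(R\cup Y)=\Phi(R)\Phi(Y).$$

If $R$ is nonempty, then $\Phi(R)$ does not end at $0$, so $R=V_{b,k}R'$ for some $b$ and some $k\ge1$. The riggings of $R'$ are nonnegative, since $\Phi(R')$ is a right factor of a highest weight element. Take $\lambda_b=k$. A row of $Y$ of color $b$ and length $i$ has corigging at least $p_i^{(b)}(R)$ in $R\cup Y$. By Lemma 3.1, this is nonnegative, and it is positive if $i$ is less than the length of the shortest singular row of color $b$ in $R$. Hence $R\cup Y=V_{b,k}(R'\cup Y)$, and the claim follows by induction from (4.1).

In $\operatorname{cc}^*_\lambda(R\cup Y)$, the cross terms between $R$ and $Y$ cancel the change in the coriggings of $Y$. So $\operatorname{cc}^*_\lambda(R\cup Y)=\operatorname{cc}^*_\lambda(R)+\operatorname{cc}^*_\lambda(Y)$.

Now take $\Phi(R)=c\in B[0,\varpi_a]$, $\Phi(Y)=b^\sharp\in B[-\varpi_a,0]$, and $\lambda=\varpi_a$. Proposition 5.5 gives $\tau(cb^\sharp)-\tau(u_ab^\sharp)=\tau(c)$. The left side is $D_a(c)$ by (5.1), and the right side is $H(c\otimes u_a)$. ∎

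Corollary 5.2, Proposition 5.5, and Lemma 5.6 combine to give the following.

**Theorem 5.7.** *The map $\Phi$ is a weight preserving bijection from $\operatorname{RC}(\lambda)$ to the highest weight elements of $B_\lambda$, and $D\circ\Phi\circ\eta=\operatorname{cc}$. Its values in different orderings of the factors correspond under the combinatorial $R$-matrix.*

## 6. Equivalence with the recursive algorithm

Let $\mathfrak g$ be dual untwisted, and let $\Phi$ be the map of Theorem 5.7. We show that the algorithm of Section 2.6 computes it.

Let $\kappa,\lambda\in P^+$ and $R\in\operatorname{RC}(\kappa+\lambda)$. Measure coriggings with respect to $\lambda$, so that some may be negative. A *step of type $(a,k)$*, where $k\ge1$, applies $E_a^*$ when the smallest corigging of color $a$ is $-k$. It undoes $V_{a,\lambda_a+k}$.

**Proposition 6.1.** *Suppose that steps of types $(a_1,k_1),\dots,(a_N,k_N)$, in this order, take $R$ to a configuration $\overline R$ with no negative corigging. Then $\overline R\in\operatorname{RC}(\lambda)$, and*

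$$\Phi(R)=c\,\Phi(\overline R),\qquad\text{where }c=V_{a_1,k_1}\cdots V_{a_N,k_N}\mathbf 1\in B_\kappa.$$

*Proof.* The path $\Phi(\overline R)$ ends at $\lambda$, so the formula follows from Theorem 5.1(a) and (4.1). As a right factor of $\Phi(R)$, the path $\Phi(\overline R)$ is a highest weight element of $B_\lambda$. ∎

**Proposition 6.2.** *The maps $\delta_r$ and $\delta_\theta$ produce $\overline R$ and return $c$.*

*Proof.* For a row of $R$, let $g\ge0$ be its original corigging with respect to $\kappa+\lambda$. A step on a row of color $a$ and length $i$ adds $A_{ba}$ to the corigging of every other row of color $b$ and length at least $i$. It does not affect shorter rows. Consider the following condition.

> $(*)_{\beta,\ell}$: Rows shorter than $\ell$ have nonnegative coriggings. Every row of length at least $\ell$ is unselected and has corigging $g-\beta_b$, where $b$ is its color.

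Initially $(*)_{\kappa,1}$ holds. At an ordinary move, $\beta_b\le1$ for all $b$. So the rows with negative corigging are exactly those the move considers, and their corigging is $-1$. The move is therefore a step, and it preserves $(*)$. If no move is possible, no corigging is negative. This treats $\delta_r$ and the ordinary moves of $\delta_\theta$.

Now suppose that $\delta_\theta$ has reached $\beta=\alpha_a$. The rows of color $a$ and length at least $\ell$ have corigging $g-2$, and no other row has negative corigging. So there is nothing to do in (T). In (E), and in (Q) when $y_a$ is returned, one step on the selected row gives $(*)_{0,i}$.

In the other case of (Q), the first step acts on the row of length $i'$ and leaves it with corigging $-1$. The second step acts on the row of length $i$ and raises the former corigging to $1$. Then $(*)_{-\alpha_a,i'}$ holds.

In (S), the first two steps both act on the selected row. Let the earlier selections of length $i$ have led through the roots $\beta^0,\dots,\beta^n=\alpha_a$, where $\beta^t=\beta^{t-1}-\alpha_{b_t}$. We shorten these rows again, in reverse order. Just before the turn of the $t$-th row, the boxes removed from column $i-1$ since reaching $\alpha_a$ add up to $\beta^t$. They have added $(\beta^t)_{b_t}=-1$ to the coriggings of color $b_t$ and length at least $i-1$, which were otherwise nonnegative. The $t$-th row has length $i-1$ and corigging $-1$, so shortening it is a step. At the end, the remaining rows of length $i-1$ have corigging $g$, and $(*)_{-\beta^0,i}$ holds.

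This reverse order is allowed in (S), and any other way of breaking ties gives the same result. Indeed, suppose that two colors $b\ne b'$ are available at a negative root $-\beta$. They are not adjacent, since otherwise the positive short root $\beta+\alpha_b$ would have $(\beta+\alpha_b)_{b'}\le-2$. So the two moves commute.

Thus the algorithm produces $\overline R$, and its return value has the same weight as $c$. This determines the element unless the weight is $0$.

If $y_a$ is returned, the last step has type $(a,1)$. Left multiplication never decreases $\varepsilon_a$, so $\varepsilon_a(c)\ge\varepsilon_a(v_a)=1$, and $c=y_a$.

In (E), the last step has type $(a,2)$, and $V_{a,2}\mathbf 1=v_au_a$ is highest weight. Each further operator in $c$ is some $V_{b,1}$, applied to an element $z$ with no factor $B^{b,1}$. The depth of $z$ is the root reached by the corresponding move, so $(\operatorname{dp}z)_b=-1$ and $\varphi_b(z)\ge1$. Hence $v_bz$ is highest weight whenever $z$ is. Therefore $c=\emptyset$. ∎

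**Proposition 6.3.** *Let $\kappa,\kappa'\in P^+$ with $\kappa'-\kappa\in Q^+$. Let $\operatorname{lb}$ add a singular row of color $a$ and length $1$ for each occurrence of $\alpha_a$ in $\kappa'-\kappa$. There is a strict embedding of classical crystals $\iota\colon B_\kappa\to B_{\kappa'}$ such that, for every $\lambda\in P^+$, the map $\operatorname{lb}$ sends $\operatorname{RC}(\kappa+\lambda)$ into $\operatorname{RC}(\kappa'+\lambda)$ and*

$$\Phi\circ\operatorname{lb}=(\iota\otimes\operatorname{id})\circ\Phi.$$

*Proof.* The vacancy numbers with $i\ge1$ are unchanged by $\operatorname{lb}$, and they are nonnegative by Lemma 3.1. So $\operatorname{lb}R\in\operatorname{RC}(\kappa'+\lambda)$.

We remove the added rows by steps. Suppose that the added rows still present sum to $\beta\ne0$. By (2.1), some $\beta_a$ is positive, and then one of these rows has color $a$. Every row of color $a$ has corigging $g-(\kappa+\beta)_a$ with respect to $\lambda$, where $g\ge0$ is its corigging in $\operatorname{lb}R$. The added rows have $g=0$ and length $1$, so a step of type $(a,(\kappa+\beta)_a)$ removes one of them.

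The resulting types $(a_1,k_1),\dots,(a_N,k_N)$ can be chosen to depend only on $\kappa$ and $\kappa'$. By (4.1), the stated formula holds with $\iota=V_{a_1,k_1}\cdots V_{a_N,k_N}$.

Given any $c\in B_\kappa$, put $\lambda=\sum_a\varepsilon_a(c)\varpi_a$, so that $cu_\lambda$ is highest weight. The formula shows that $\iota(c)$ is defined and lies in $B_{\kappa'}$, and that $\iota(c)u_\lambda$ is highest weight. Hence $\varepsilon_a(\iota(c))\le\varepsilon_a(c)$. None of the left multiplications that make up $\iota$ can decrease $\varepsilon_a$, so each preserves it. By (2.2), each then commutes with $e_a$. Since $\iota$ is injective and preserves weights, it is a strict embedding. ∎

*Proof of Theorem 1.1.* For each arrow $r\to r'$ of the lb-diagram, apply Proposition 6.3 with $\kappa=\varpi_r$ and $\kappa'=\varpi_\sigma+\varpi_{r'}$. The case $\lambda=0$ shows that $\iota$ is the crystal map $\operatorname{lb}$ required in Section 2.6. By Propositions 6.2 and 6.3, every stage of the recursion is well defined, and its output is $\Phi(R)$ written in KR tableaux. Theorem 5.7 finishes the proof. ∎

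## 7. Outlook

Proposition 6.1 removes a factor $B^{r,1}$ directly for every node $r$, so an lb-diagram is needed only to display the answer as a tableau. In types $B_n^{(1)}$, $C_n^{(1)}$, $F_4^{(1)}$, and $G_2^{(1)}$, our bijection commutes with virtualization, but we have not compared it step by step with the maps of [Scr17, §6].

We have not treated types $A_{2n}^{(2)}$ and $A_{2n}^{(2)\dagger}$, nor the further results of [Scr17] on $B^{r,s}$ with $s>1$. For the latter, a shape no longer corresponds to a weight, and Lemma 4.1 would need a replacement.

## References

- [AK97] T. Akasaka and M. Kashiwara, *Finite-dimensional representations of quantum affine algebras*, Publ. RIMS 33 (1997).
- [BFKL06] G. Benkart, I. Frenkel, S.-J. Kang, and H. Lee, *Level 1 perfect crystals and path realizations of basic representations at $q=0$*, IMRN (2006).
- [HKOTT02] G. Hatayama, A. Kuniba, M. Okado, T. Takagi, and Z. Tsuboi, *Paths, crystals and fermionic formulae*, Prog. Math. Phys. 23 (2002).
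- [HKOTY99] G. Hatayama, A. Kuniba, M. Okado, T. Takagi, and Y. Yamada, *Remarks on fermionic formula*, Contemp. Math. 248 (1999).
- [K02] M. Kashiwara, *On level-zero representations of quantized affine algebras*, Duke Math. J. 112 (2002).
- [Kac90] V. Kac, *Infinite-dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.
- [KKR86] S. Kerov, A. N. Kirillov, and N. Reshetikhin, *Combinatorics, the Bethe ansatz and representations of the symmetric group*, Zap. Nauchn. Sem. LOMI 155 (1986).
- [KOSTY06] A. Kuniba, M. Okado, R. Sakamoto, T. Takagi, and Y. Yamada, *Crystal interpretation of Kerov–Kirillov–Reshetikhin bijection*, Nuclear Phys. B 740 (2006).
- [KS97] M. Kashiwara and Y. Saito, *Geometric construction of crystal bases*, Duke Math. J. 89 (1997).
- [KSS02] A. N. Kirillov, A. Schilling, and M. Shimozono, *A bijection between Littlewood–Richardson tableaux and rigged configurations*, Selecta Math. 8 (2002).
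- [KSY07] A. Kuniba, R. Sakamoto, and Y. Yamada, *Tau functions in combinatorial Bethe ansatz*, Nuclear Phys. B 786 (2007).
- [KTT06] A. Kuniba, T. Takagi, and A. Takenouchi, *Bethe ansatz and inverse scattering transform in a periodic box-ball system*, Nuclear Phys. B 747 (2006).
- [OS12] M. Okado and N. Sano, *KKR type bijection for the exceptional affine algebra $E_6^{(1)}$*, arXiv:1105.1636.
- [OSS03a] M. Okado, A. Schilling, and M. Shimozono, *A crystal to rigged configuration bijection for nonexceptional affine algebras*, arXiv:math/0203163.
- [OSS03b] M. Okado, A. Schilling, and M. Shimozono, *Virtual crystals and fermionic formulas of type $D_{n+1}^{(2)}$, $A_{2n}^{(2)}$, and $C_n^{(1)}$*, Represent. Theory 7 (2003).
- [OSS18] M. Okado, A. Schilling, and T. Scrimshaw, *Rigged configuration bijection and proof of the $X=M$ conjecture for nonexceptional affine types*, J. Algebra 516 (2018).
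- [PS15] J. Pan and T. Scrimshaw, *Virtualization map for the Littelmann path model*, arXiv:1509.08103.
- [S06] A. Schilling, *Crystal structure on rigged configurations*, IMRN (2006).
- [Scr17] T. Scrimshaw, *Uniform description of the rigged configuration bijection*, arXiv:1703.08945.
- [SS18] B. Salisbury and T. Scrimshaw, *Rigged configurations and the $*$-involution*, arXiv:1601.06137.
- [T05] T. Takagi, *Separation of colour degree of freedom from dynamics in a soliton cellular automaton*, arXiv:math-ph/0411013.
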